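# Capillary origami and the wrapping of drops as Γ-limits of nonlinear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a thin hyperelastic sheet in contact with a liquid drop. The elastic energy is Lagrangian, whereas the interfacial energies are carried by the boundaries of the deformed sheet and of the drop. We compute the Γ-limit of the total energy, as the thickness $h$ goes to zero, for surface tensions of order $h^{1+\beta}$ with $\beta=2$ or $0<\beta<5/3$. For $\beta=2$ we obtain the model of capillary origami, together with an adhesion term at self-contact. For $0<\beta<5/3$ we obtain a geometric problem for short maps. This is the wrapping model of the physics literature if the contact angle is a right angle. For all other angles, the covered part of the drop keeps a positive tension. Almost minimizers converge to minimizers. If interpenetration is forbidden, the same limits hold at every configuration approximable by embeddings, and we deduce that a large enough sheet wraps the drop into a round ball.

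## 1. Introduction

Elastocapillarity deals with the deformation of solids by surface tension [5]. Its effects are most visible on thin sheets. An elastomer film folds spontaneously around a water drop, a phenomenon called capillary origami [27]. A much thinner polymer film wrinkles and crumples until it envelops the drop [26].

Two variational models describe these experiments. In the first, the sheet is an inextensible Kirchhoff plate, and its bending energy is added to the capillary energy of the drop [9, 23, 27]. In the second, bending is neglected: the sheet can be compressed but not stretched, and equilibria minimize the exposed area of the liquid [25, 26]. Both models rest on scaling arguments. To our knowledge, neither has been derived from three-dimensional elasticity.

The difficulty is that interfacial energies are Eulerian, so they depend on the unknown deformed configuration. The solid phase disappears in the limit, and the lower semicontinuity theory for partitions loses track of it. Moreover, sheets of low energy can oscillate finely, so that their wetted area cannot be read off the limit surface.

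Without liquid, the Γ-limits are due to Friesecke, James and Müller [14] in the bending regime and to Conti and Maggi [11] in the crumpling regime. Eulerian interfacial energies in bulk elasticity were studied in [17, 28], and the wetting of rough rigid solids in [1]. Tobasco [29] derived a geometric theory of floating shells from a two-dimensional shallow shell model. Pressure loads on shells in the von Kármán regimes are treated in [16].

Our starting point is an idea of Bresciani and Kružík [8], see also [7], for magnetoelastic plates close to the flat state. They combine the rigidity estimate with the Morrey embedding to control deformations uniformly, and then use the stability of the topological degree to locate the deformed plate. Here the sheet is far from flat, so we use this idea locally, at two scales. At the scale of the thickness, it shows that the faces of the sheet cannot lose area. At a mesoscopic scale, it shows that the sheet separates the fluids on its two sides.

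Let $\Omega_h=S\times(-h/2,h/2)$. For a deformation $y$ and a drop $E$ of given volume, we study the energy
$$\frac1{h^{1+\beta}}\int_{\Omega_h}W(\nabla y)\,dx+\sigma\,\mathrm{Area}(\text{liquid–vapour})+\sigma_L\,\mathrm{Area}(\text{solid–liquid})+\sigma_V\,\mathrm{Area}(\text{solid–vapour}).$$
Theorem 3.1 identifies its Γ-limit for $\beta\in(0,5/3)\cup\{2\}$. The elastic part of the limit is that of [11, 14]. The capillary part is the same explicit functional in both regimes. It is the classical one, except that the area hidden in folds or in self-contact is charged at the smaller of the tensions $\sigma_L,\sigma_V$. Theorem 3.12 gives the convergence of almost minimizers.

As in [11, 14], these two theorems allow distant parts of the sheet to cross. If crossing is forbidden, Theorem 3.1 gives the same limit at every configuration approximable by embeddings. We do not determine which other surfaces are limits of injective deformations. This is a purely elastic question, discussed in [4, 24]. For $\beta=2$, Theorem 4.1 shows that capillarity adds the same explicit term whatever the answer is. Theorem 4.2 solves the minimum problem for large sheets with $\beta<5/3$, with or without the constraint. For $5/3\le\beta<2$ we prove only compactness and the lower bound.

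Section 2 describes the models. Section 3 contains the Γ-convergence result and the convergence of almost minimizers. Section 4 concerns non-interpenetration.

### Notation

We write $a\wedge b$ and $a\vee b$ for the minimum and the maximum. Reference points are denoted by $x=(x',x_3)$ and points of the actual space by $\xi$. The measure of a set in its own dimension is $|\cdot|$, and $\|F\|$ is the operator norm. The symbols $P(X;A)$, $\partial^*X$ and $X^{(1)}$ denote the perimeter of $X$ in $A$, its reduced boundary and its points of density one. We use the standard theory of perimeter and rectifiability [2] and of the degree [13]. A map on $\overline S$ is smooth if it extends smoothly to a neighbourhood. Constants $C$ may change from line to line.

## 2. Basic setting

### 2.1. The bulk model

Let $S\subset\mathbb R^2$ be a bounded connected Lipschitz domain with piecewise $C^1$ boundary. Set $I_h=(-h/2,h/2)$ and $\Omega_h=S\times I_h$, and fix $p>3$. A deformation is a map $y\in W^{1,p}(\Omega_h;\mathbb R^3)$ with $\det\nabla y>0$ almost everywhere. It is continuous on $\overline\Omega_h$, and we set $K^y=y(\overline\Omega_h)$.

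The density $W\ge0$ is defined and continuous on matrices with positive determinant. We assume:

1. **Normalization and frame indifference:** $W(I)=0$ and $W(RF)=W(F)$ for $R\in SO(3)$.
2. **Growth:** $W(F)\ge c\,\big(\mathrm{dist}^2(F,SO(3))\vee\mathrm{dist}^p(F,SO(3))\big)$ for some $c>0$.
3. **Regularity:** $W$ is of class $C^2$ near $SO(3)$.

For $0<\beta\le2$, the elastic energy is
$$\mathcal E_h(y)=h^{-1-\beta}\int_{\Omega_h}W(\nabla y)\,dx .$$

Fix $m>0$. A state is a pair $(y,E)$, where $y$ is a deformation and $E\subset\mathbb R^3\setminus K^y$ is a measurable set with $|E|=m$. The vapour fills $V=\mathbb R^3\setminus(E\cup K^y)$. The tensions $\sigma,\sigma_L,\sigma_V>0$ satisfy the partial wetting condition
$$\tau:=|\sigma_V-\sigma_L|\le\sigma .$$
Thus $\tau=\sigma|\cos\theta|$, where $\theta$ is Young's angle. We set $\sigma_*=\sigma_L\wedge\sigma_V$. We denote by $X$ the fluid repelled by the solid, that is, $X=E$ if $\sigma_L>\sigma_V$ and $X=V$ otherwise.

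If $y$ is a $C^1$ embedding of $\overline\Omega_h$, the interfacial energy is
$$\sigma\mathcal H^2(\partial^*E\cap\partial^*V)+\sigma_L\mathcal H^2(\partial^*E\cap\partial K^y)+\sigma_V\mathcal H^2(\partial^*V\cap\partial K^y).$$
This equals
$$\mathcal C_h(y,E):=\sigma_*A(y)+\sigma P(X;\mathbb R^3\setminus K^y)+\tau P(X;K^y),\tag{2.1}$$
where
$$A(y):=\int_{\mathbb R^3}\#\{x\in\partial\Omega_h:\ y(x)=\xi\}\,d\mathcal H^2(\xi)$$
is the area of the deformed boundary. We take (2.1) as the definition for all states, with value $+\infty$ if $X$ does not have finite perimeter. Faces that touch each other are thereby treated as if separated by a film of the preferred fluid. The total energy is $\mathcal F_h=\mathcal E_h+\mathcal C_h$.

### 2.2. The reduced models

A Lipschitz map $y\colon\overline S\to\mathbb R^3$ is *short* if $\|\nabla y\|\le1$ almost everywhere. A smooth map is *strictly short* if $\|\nabla y\|<1$ on $\overline S$. We write
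$$\Sigma=y(\overline S),\qquad Jy=|\partial_1y\times\partial_2y| .$$
For deformations $y_h$, the convergence $y_h\to y$ means $\sup_{\overline\Omega_h}|y_h(x)-y(x')|\to0$.

For $\beta<2$ we set $\mathcal E_0(y)=0$ if $y$ is short. For $\beta=2$ we set
$$\mathcal E_0(y)=\frac1{24}\int_SQ_2(\mathrm{II})\,dx'$$
if $y$ is a $W^{2,2}$ isometric immersion with second fundamental form $\mathrm{II}$. Here $Q_2(G)=\min_{b\in\mathbb R^3}Q_3(\widehat G+b\otimes e_3)$, where $Q_3=D^2W(I)$ and $\widehat G$ is $G$ completed by zeros. In all other cases $\mathcal E_0(y)=+\infty$.

Let $y$ be short and let $E$ have finite perimeter. Let $X=E$ if $\sigma_L>\sigma_V$, and $X=\mathbb R^3\setminus E$ otherwise. Denote by $n_X$ twice the density of $X$. At $\mathcal H^2$-almost every point of $\Sigma$, the value $n_X\in\{0,1,2\}$ is the number of sides of $\Sigma$ occupied by $X$. We define
$$\mathcal C_0(y,E):=2\sigma_*|S|+\sigma P(X;\mathbb R^3\setminus\Sigma)+\tau\int_\Sigma n_X\,d\mathcal H^2\tag{2.2}$$
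and $\mathcal F_0=\mathcal E_0+\mathcal C_0$.

Finally, we introduce the class $\mathcal A_\beta$ of limits of embeddings. For $\beta<2$, it is the uniform closure of the smooth strictly short embeddings of $\overline S$. For $\beta=2$, it is the $W^{2,2}$-closure of the smooth isometric embeddings of $\overline S$.

**Remark 2.1 (Comparison with the physical models).** Formula (2.2) can be rewritten as
$$\mathcal C_0(y,E)=\sigma P(E;\mathbb R^3\setminus\Sigma)+\int_\Sigma\big(\sigma_Ln_E+\sigma_V(2-n_E)\big)\,d\mathcal H^2+2\sigma_*\big(|S|-\mathcal H^2(\Sigma)\big).$$
For injective isometries the last term vanishes, and $\mathcal F_0$ is the energy of capillary origami. If $\sigma_L<\sigma_V$, the last term makes two layers in contact cheaper than two separate dry layers. This is capillary adhesion.

For $\beta<2$ and $\tau=0$, minimizing $\mathcal F_0$ amounts to minimizing the exposed area among short maps, as in [26]. In that model one face of the sheet is wet and the other is dry. Here the contact line is free, and for $\tau>0$ the sheet lowers the tension of the interface it covers only from $\sigma$ to $\tau$.

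## 3. Dimension reduction

### 3.1. Γ-convergence

**Theorem 3.1 (Γ-convergence).** *Let $\beta\in(0,5/3)\cup\{2\}$.*

*(i) **(Compactness and lower bound.)** Let $(y_h,E_h)$ be states with $\sup_h\mathcal F_h(y_h,E_h)<\infty$, and suppose that the averages of $y_h$ are bounded. Then, along a subsequence, $y_h\to y$ and $E_h\to E$ in $L^1_{\rm loc}$, where $y$ is short and $E$ has finite perimeter. Along any such subsequence,*
$$\mathcal F_0(y,E)\le\liminf_{h\to0}\mathcal F_h(y_h,E_h).$$
*This part holds for all $0<\beta\le2$.*

*(ii) **(Optimality of the lower bound.)** Let $\mathcal F_0(y,E)<\infty$ and $|E|=m$. There are states $(y_h,E_h)$ with $y_h\in C^1(\overline\Omega_h;\mathbb R^3)$ such that $y_h\to y$, $E_h\to E$ in $L^1$, and $\mathcal F_h(y_h,E_h)\to\mathcal F_0(y,E)$. If $E$ is bounded, the sets $E_h$ lie in a fixed ball.*

*(iii) **(Injective recovery sequences.)** If $y\in\mathcal A_\beta$, the maps $y_h$ in (ii) can be chosen to be embeddings.*

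Throughout the proof we write $K_h=K^{y_h}$, and $X_h$ denotes the repelled fluid of $(y_h,E_h)$.

#### 3.1.1. Compactness

**Proposition 3.2 (Compactness).** *The compactness claim of Theorem 3.1(i) holds. Moreover, $X_h\to X$ in $L^1_{\rm loc}$ and*
$$\mathcal E_0(y)\le\liminf_{h\to0}\mathcal E_h(y_h),\qquad P(X;\mathbb R^3\setminus\Sigma)\le\liminf_{h\to0}P(X_h;\mathbb R^3\setminus K_h).\tag{3.1}$$

*Proof.* The maps $x\mapsto y_h(x',hx_3)$ are bounded in $W^{1,p}(S\times I_1)$, and their derivatives in $x_3$ tend to zero. By the Morrey embedding, a subsequence converges uniformly to a map $y(x')$. The convex functional $\int(\|\nabla'\cdot\|-1)_+^2$ tends to zero along the sequence, so $y$ is short. For $\beta=2$, the first inequality in (3.1) is the compactness and lower bound of [14, Theorems 4.1 and 6.1].

The sets $K_h$ shrink to the compact set $\Sigma$, and $\mathcal H^2(\Sigma)\le|S|$. Hence the perimeters of $E_h$ are eventually bounded on each compact subset of $\mathbb R^3\setminus\Sigma$. Since $|\Sigma|=0$, this gives convergence in $L^1_{\rm loc}(\mathbb R^3)$ and the second inequality in (3.1). Finally, $E$ has finite perimeter because it has finite perimeter outside a compact set of finite $\mathcal H^2$ measure. ∎

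#### 3.1.2. Lower bound

The next two lemmas are local versions of the degree argument of [8].

**Lemma 3.3 (Area of the faces).** *If $\sup_h\mathcal E_h(y_h)<\infty$, then $\liminf_{h\to0}A(y_h)\ge2|S|$.*

*Proof.* Fix $\varepsilon>0$ and consider the cubes $Q'\times I_h$, where $Q'\subset S$ is an open square of the grid $h\mathbb Z^2$. Call a cube good if the average of $\mathrm{dist}^p(\nabla y_h,SO(3))$ over it is at most $\varepsilon^p$. The bases of the remaining cubes have total area at most $C\varepsilon^{-p}h^\beta$.

On a good cube, we apply the rigidity estimate in $L^p$ ([14, Theorem 3.1] and [12, Section 2.4]) and the Morrey embedding. They show that $y_h$ is within $C\varepsilon h$ of a rigid motion. By the stability of the degree, the image of each horizontal face of the cube projects orthogonally onto a set containing a square of side $(1-C\varepsilon)h$. These faces are disjoint, so $\liminf A(y_h)\ge2(1-C\varepsilon)^2|S|$. ∎

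**Lemma 3.4 (Piercing of the sheet).** *Let $y$ be short. At $\mathcal H^2$-almost every $\xi\in\Sigma$, the set $\Sigma$ has an approximate tangent plane $\nu^\perp$ and the following holds. Given $\eta>0$, for every small $r>0$ there is an open set $U\Subset S$ such that every continuous map $v$ close enough to $y$ has two properties:*

- *$|(v-\xi)\cdot\nu|<\eta r$ on $\overline U$;*
- *$v(U)$ meets every line $\xi+z+\mathbb R\nu$ with $z\perp\nu$ and $|z|\le r$.*

*Proof.* By the area formula, almost every $\xi$ is the image of a point $a\in S$ at which $y$ is differentiable and $\nabla y(a)$ has range $\nu^\perp$. Let $U=\{x':|\nabla y(a)(x'-a)|<2r\}$. On $\overline U$, the map $y$ differs from its affine approximation by $o(r)$. This gives the first property. It also shows that the projection of $v-\xi$ onto $\nu^\perp$ has degree $\pm1$ on $U$ at every $z$ with $|z|\le r$, which gives the second. ∎

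**Proposition 3.5 (Lower bound).** *In the situation of Theorem 3.1(i), we have $\mathcal C_0(y,E)\le\liminf_{h\to0}\mathcal C_h(y_h,E_h)$.*

*Proof.* We write
$$\mathcal C_h(y_h,E_h)=\sigma_*A(y_h)+(\sigma-\tau)P(X_h;\mathbb R^3\setminus K_h)+\tau P(X_h).$$
By Lemma 3.3 and (3.1), it suffices to consider $\tau>0$ and to prove
$$\liminf_{h\to0}P(X_h)\ge P(X)+2\mathcal H^2(\Sigma\cap X^{(1)}).\tag{3.2}$$
Along a subsequence realizing the lower limit, the perimeter measures of $X_h$ converge weakly* to a measure $\mu\ge\mathcal H^2\llcorner\partial^*X$.

Let $\xi\in\Sigma\cap X^{(1)}$ be as in Lemma 3.4. Fix $\eta>0$ and a small $r$, and set
$$Z_r=\{\xi+z+t\nu:\ z\perp\nu,\ |z|<r,\ |t|<2\eta r\}.$$
For small $h$, the lemma applies to all the maps $y_h(\cdot,x_3)$.

We claim that almost every axial segment of $Z_r$ meets $y_h(\overline U\times\overline I_h)$ in a set of positive length. Let $N$ be the set of those $z$ for which this fails. Since $\det\nabla y_h>0$, the points of $U\times I_h$ whose image projects into $N$ form a null set. Hence, for almost every $x_3$, the projection of $y_h(\cdot,x_3)$ belongs to $W^{1,p}(U)$ and maps a null set onto $N$. The Lusin property (N) [21] gives $|N|=0$, proving the claim.

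Therefore the characteristic function of $X_h$ jumps at least twice on almost every segment on which $X_h$ has positive length both in $\{t>\eta r\}$ and in $\{t<-\eta r\}$. By slicing,
$$P(X_h;Z_r)\ge2\pi r^2-\frac{2|Z_r\setminus X_h|}{\eta r}.$$
Letting $h\to0$, then $r\to0$, then $\eta\to0$, we find that the two-dimensional density of $\mu$ at $\xi$ is at least $2$. By [2, Theorem 2.56], $\mu\ge2\mathcal H^2\llcorner(\Sigma\cap X^{(1)})$. Since $X^{(1)}$ and $\partial^*X$ are disjoint, (3.2) follows. ∎

The double counting of collapsed interfaces in (3.2) also occurs in [6, 20].

#### 3.1.3. Optimality of the lower bound

Until the proof of Theorem 3.1, we disregard the volume constraint and assume that $E$ is bounded. All drops constructed from $E$ will lie in a fixed ball.

Fix $0<\eta<1/10$. A *box* in the ball $B(\xi,r)$ is a cylinder
$$L=\{\xi+z+t\nu:\ z\perp\nu,\ |z|<(1-3\eta)r,\ |t|<\ell\},\qquad\eta^2r<\ell<2\eta^2r,$$
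where $\nu^\perp$ is the approximate tangent plane of $\Sigma$ at $\xi$. Its *lids* are the two discs $\{t=\pm\ell\}$, and its middle disc is $D=L\cap\{t=0\}$.

**Lemma 3.6 (Covering by boxes).** *Let $y$ be short and let $E$ have finite perimeter. There exist:*

- *finitely many disjoint closed balls $\overline B(\xi_j,r_j)$, with $\xi_j\in\Sigma$, $r_j<\eta$ and $\sum_jr_j^2\le C$;*
- *a box $L_j$ in each ball, and a union $\Gamma$ of some of the lids;*
- *an open set $N\supset\Sigma\cup\bigcup_jL_j$, within distance $\eta$ of $\Sigma$, with $|N|\le C\eta$;*

*such that $\widetilde X=X\setminus N$ satisfies*
$$\mathcal H^2(\partial^*\widetilde X\,\triangle\,\Gamma)\le P(X;\mathbb R^3\setminus\Sigma)+C\eta,\qquad\mathcal H^2(\Gamma)\le\int_\Sigma n_X\,d\mathcal H^2+C\eta.\tag{3.3}$$
*If $v$ is continuous and close enough to $y$, then $v(\overline S)\subset N$ and $v(S)$ meets every axial segment of every box. The constant $C$ depends only on $|S|$.*

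*We may require the centres to lie in a given subset of $\Sigma$ of full measure, and each radius to be smaller than a given positive function of the centre.*

*Proof.* At almost every $\xi\in\Sigma$, Lemma 3.4 applies, $\Sigma$ has density one, and $n_X$ has a Lebesgue point with respect to $\mathcal H^2\llcorner\Sigma$. Moreover, the blow-ups of $X$ converge to the union of $n_X(\xi)$ of the two half-spaces bounded by $\nu^\perp$. Call a lid *active* if it lies in one of these $n_X(\xi)$ half-spaces.

For every small $r$, Fubini's theorem provides a height $\ell$ with two properties. First, the lids meet $\partial^*X$ in a null set. Second, up to a set of area $\eta r^2$, the trace of $X$ is $1$ on the active lids and $0$ on the others. For small $r$ we also have
$$\mathcal H^2(\Sigma\cap\overline B(\xi,r))\ge(1-\eta)\pi r^2,\qquad\mathcal H^2(\Sigma\cap\overline B(\xi,r)\setminus L)\le C\eta r^2,$$
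$$\int_{\Sigma\cap\overline B(\xi,r)}|n_X-n_X(\xi)|\,d\mathcal H^2\le\eta r^2 .$$

By the Vitali–Besicovitch theorem, finitely many disjoint balls of this kind cover $\Sigma$ up to measure $\eta$. Let $\Gamma$ be the union of their active lids. The bound on $\sum r_j^2$ and the second inequality in (3.3) follow.

The compact set $\Sigma\setminus\bigcup_jL_j$ has measure at most $C\eta$. Cover it by finitely many open balls whose radii $\rho_i$ satisfy $\sum\rho_i^2\le C\eta$, and which are so small that each meets at most one lid. Let $B$ be their union and set $N=B\cup\bigcup_jL_j$.

Up to a null set, the part of $\partial^*\widetilde X$ outside the lids is contained in the union of $\partial^*X\setminus\Sigma$, of $\partial B$ and of the lateral surfaces of the boxes. The last two have area at most $C\eta$. On the lids, $\partial^*\widetilde X$ agrees with $\Gamma$ up to area $C\eta$. This proves (3.3). The claim about $v$ follows from Lemma 3.4. ∎

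**Definition 3.7 (Regular sequences).** A sequence $(y_h)$ is *regular* if:

- $y_h\in C^1(\overline\Omega_h;\mathbb R^3)$ and $\det\nabla y_h>0$ on $\overline\Omega_h$;
- $J(y_h(\cdot,\pm h/2))\to1$ in $L^1(S)$;
- the area of $y_h$ on $\partial S\times I_h$ tends to zero.

In this case $A(y_h)\to2|S|$. The next result places the liquid around an arbitrary regular sequence. Its error term vanishes wherever the limit map is isometric or degenerate.

**Proposition 3.8 (Recovery of the liquid).** *Let $y$ be short and of class $C^1$ in $S$, let $(y_h)$ be regular with $y_h\to y$, and let $E$ have finite perimeter. There are sets $E_h\subset\mathbb R^3\setminus K_h$ with $E_h\to E$ in $L^1$ and*
$$\limsup_{h\to0}\mathcal C_h(y_h,E_h)\le\mathcal C_0(y,E)+4\sigma\int_SJy\wedge(1-Jy)\,dx'.$$

*Proof.* **Step 1 (Choice of the boxes).** Almost every $\xi\in\Sigma$ lies outside $y(\partial S)\cup y(\{Jy=0\})$. Its fibre is then a finite set $\{a_1,\dots,a_k\}\subset S$, and each $\nabla y(a_i)$ has range $\nu^\perp$. Fix discs $U_i\ni a_i$, with disjoint closures in $S$, on whose closures $y$ is an embedding. For small $r$,
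$$y^{-1}(\overline B(\xi,r))\subset\bigcup_iU_i,\qquad\Sigma\cap\overline B(\xi,r)\subset\{|t|<\eta^2r/4\}.$$
For a box $L$ in $B(\xi,r)$, set $\alpha_i=|U_i\cap y^{-1}(\overline L)|\ge|D|$. Then $\alpha_i/|D|\to1/Jy(a_i)$ as $r\to0$. Hence, for small $r$,
$$e(L):=|D|\wedge\sum_i(\alpha_i-|D|)\le\int_{y^{-1}(\overline L)}Jy\wedge(1-Jy)\,dx'+\eta r^2.\tag{3.4}$$
We apply Lemma 3.6 with these additional requirements.

**Step 2 (The two sides of a layer).** Fix one of the boxes $L$ and set $K_i=y_h(\overline U_i\times\overline I_h)$. For small $h$, the set $K_h\cap\overline L$ is contained in $\bigcup_iK_i$ and in $\{|t|<\ell/2\}$. Let $G_i^\pm$ be the component of $L\setminus K_i$ containing $L\cap\{\pm t>\ell/2\}$.

These two components are distinct. Indeed, let $c\colon[0,1]\to\overline L$ be a path joining the centres of the lids, and consider the map
$$(x',s)\mapsto y_h(x',0)-c(s)\qquad\text{on }U_i\times(0,1).$$
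Deform $y_h(\cdot,0)$ linearly into $y$, and $c$ into the axis of $L$. No zero appears on the boundary, because $y(\partial U_i)$ avoids $\overline L$ and $y(\overline U_i)$ avoids the lids. The final map has exactly one zero, which is nondegenerate. So the degree is $\pm1$, and $c$ meets $K_i$.

The boundaries of $G_i^\pm$ in $L$ lie in $y_h(U_i\times\{\pm h/2\})$, that is, in the union of the two faces of the layer. By regularity, the part of each face in $L$ has area at most $\alpha_i+o(1)$. The set $K_i$ has positive lower density at every point of these faces, so $\partial^*G_i^+\cap\partial^*G_i^-\cap L=\emptyset$. Thus
$$P(G_i^+;L)+P(G_i^-;L)\le2\alpha_i+o(1).$$
Any set that contains $L\cap\{t>\ell/2\}$ and avoids $L\cap\{t<-\ell/2\}$, or conversely, has perimeter at least $|D|$ in $L$. Consequently,
$$P(G_i^\pm;L)\le|D|+2(\alpha_i-|D|)+o(1).\tag{3.5}$$

**Step 3 (The two sides of a stack).** Recall that $P(G\cap G';L)+P(G\cup G';L)\le P(G;L)+P(G';L)$. Together with the lower bound just noted, this shows that the excess of the perimeter over $|D|$ is subadditive under intersection. By (3.5), the sets $G^\pm=\bigcap_iG_i^\pm$ satisfy
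$$P(G^\pm;L)\le|D|+2\sum_i(\alpha_i-|D|)+o(1).$$
Their boundaries in $L$ lie in $K_h$.

If $e(L)=|D|$, we take instead $G^\pm=L\cap\{\pm t>\ell/2\}$. In both cases $G^+$, $G^-$ and $K_h$ are pairwise disjoint, and
$$\sigma P(G^\pm;L\setminus K_h)+\tau P(G^\pm;L\cap K_h)\le\tau|D|+2\sigma e(L)+o(1).\tag{3.6}$$

**Step 4 (Conclusion).** Let $X_h$ be the union of $\widetilde X$ and of those sets $G^\pm$ that are adjacent to a lid in $\Gamma$. For small $h$ we have $K_h\subset N$, so $X_h\cap K_h=\emptyset$. Outside the open boxes, $\partial^*X_h$ is contained, up to a null set, in $\partial^*\widetilde X\triangle\Gamma$ together with the lateral surfaces.

Let $E_h=X_h$ or $E_h=\mathbb R^3\setminus(X_h\cup K_h)$, according to which fluid is repelled. Then $|E_h\triangle E|\le|N|\le C\eta$. By (3.3), (3.4) and (3.6), the claimed inequality holds up to an error of order $\eta$. A diagonal argument as $\eta\to0$ concludes the proof. ∎

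We now construct regular sequences. For $\beta<5/3$ we use the ridges of Conti and Maggi [11]. We give the details because we need orientation-preserving and, when possible, injective deformations.

**Lemma 3.9 (Recovery of the solid).** *Let $\beta\in(0,5/3)\cup\{2\}$ and $\mathcal E_0(y)<\infty$. There is a regular sequence with $y_h\to y$ and $\mathcal E_h(y_h)\to\mathcal E_0(y)$. If $y\in\mathcal A_\beta$, it can be chosen to consist of embeddings.*

*Proof.* **Step 1 (The case $\beta=2$).** Under our assumption on $S$, smooth isometric immersions of $\overline S$ are dense in the $W^{2,2}$ isometric immersions [19]. By a diagonal argument, we may assume that $y$ is smooth, and that it is an embedding in the second claim.

Let $\nu=\partial_1y\times\partial_2y$ and $R=(\nabla y|\nu)$. For a smooth field $b$, set $y_h=y+x_3\nu+\frac12x_3^2b$. This sequence is regular, and it consists of embeddings for small $h$ if $y$ is an embedding. By Taylor expansion,
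$$\mathcal E_h(y_h)\to\frac1{24}\int_SQ_3\big(R^\top(\nabla\nu|b)\big)\,dx'.$$
It remains to approximate the optimal $b$ in $L^2$.

**Step 2 (Reduction to origami maps).** From now on, $\beta<5/3$. Every short map is a uniform limit of smooth strictly short maps. To see this, compose it with a diffeomorphism close to the identity that pushes $\overline S$ into $S$, then mollify and rescale. We also use two known results.

- Every strictly short map from a planar domain into $\mathbb R^3$ is a uniform limit of $C^1$ isometric immersions (the Nash–Kuiper theorem in the form [18, Section 2.4.9]). Hence it is a uniform limit of smooth strictly short immersions.
- Every strictly short $C^2$ immersion, respectively embedding, of a compact polyhedral surface into $\mathbb R^3$ is a uniform limit of piecewise affine isometric immersions, respectively embeddings [10].

It therefore suffices to approximate a piecewise affine isometric immersion or embedding $w$ of a triangulated polygonal neighbourhood of $\overline S$. An embedding of this kind is bi-Lipschitz. If $w$ is only an immersion, all injectivity statements below are meant for pairs of points closer than a fixed constant. Edges and vertices on the boundary of the polygon play no role.

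**Step 3 (Ridges).** On the two triangles adjacent to an edge $[0,l]\times\{0\}$, we have $w(x_1,x_2)=(x_1,\omega(x_2))$ in suitable coordinates. Here $\omega$ is an injective planar wedge of unit speed with $\omega(0)=0$. Choose a smooth injective curve $\gamma$ of unit speed with $\gamma(t)=\omega(t)$ for $|t|\ge1$. It is obtained by rounding the corner and adding a bump that restores the length. The function $\zeta(t)=\frac12(t^2-|\gamma(t)|^2)$ vanishes for $|t|\ge1$.

Set $d=x_1\wedge(l-x_1)$. For $\varepsilon>0$, let $f=\varepsilon^{1/3}\varphi(x_1)$, where $\varphi$ is smooth, positive, and equal to $d^{2/3}$ near the endpoints. On the ridge $\{|x_2|\le f,\ d\ge M\varepsilon\}$, define
$$w_\varepsilon=\big(x_1+ff'\zeta(t),\ f\gamma(t)\big),\qquad t=x_2/f.$$
This matches $w$ smoothly along $|t|=1$. If $M$ is large and $\varepsilon$ is small, the ridges are pairwise disjoint. Away from the ridges and the vertices we set $w_\varepsilon=w$.

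On a ridge we compute
$$\partial_1w_\varepsilon=\big(1+O(f^2/d^2),\ f'(\gamma-t\gamma')\big),\qquad\partial_2w_\varepsilon=(f'\zeta',\ \gamma').$$
Since $(\gamma-t\gamma')\cdot\gamma'=-\zeta'$, the terms of first order in $f'$ cancel in the metric. We obtain
$$|\nabla w_\varepsilon^\top\nabla w_\varepsilon-I|+\varepsilon|\nabla^2w_\varepsilon|\le C\big(f^2/d^2+\varepsilon/f\big)\le C(\varepsilon/d)^{2/3}.\tag{3.7}$$

After enlarging $M$, the map $w_\varepsilon$ is bi-Lipschitz outside the discs of radius $M\varepsilon$ about the vertices, uniformly in $\varepsilon$. Indeed, $|w_\varepsilon-w|\le Cf$ on the ridges. So the bound for $w$ settles all pairs of points, except those within distance $Cf$ of each other and near a ridge. There, after rescaling by $f$, the map $w_\varepsilon$ is $C^1$-close to the bi-Lipschitz map $(x_1,\gamma(x_2))$.

**Step 4 (Vertices).** Place a vertex and its image at the origin. Near it, $w_\varepsilon(x')=\varepsilon\widehat w(x'/\varepsilon)$, where $\widehat w$ is a smooth embedding of $\{|x'|\ge M\}$ independent of $\varepsilon$. The explicit formula gives
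$$|\widehat w|^2=|x'|^2+O(|x'|^{4/3}),\qquad\nabla|\widehat w|^2=2x'+O(|x'|^{2/3}).$$
For large $M$, the level set $\{|\widehat w|=3M\}$ is thus a smooth Jordan curve. Along its image, the surface crosses the sphere $\partial B(0,3M)$ transversally.

By the smooth Schoenflies theorem, the image curve bounds a disc in this sphere. Pushing the disc into the ball and smoothing, we redefine $\widehat w$ inside the Jordan curve so that it becomes a smooth embedding of $\mathbb R^2$. We use this extension, rescaled by $\varepsilon$, at the vertex.

The resulting maps $w_\varepsilon$ are smooth on a fixed neighbourhood of $\overline S$, converge uniformly to $w$, and satisfy $|\nabla^2w_\varepsilon|\le C/\varepsilon$. They remain uniformly bi-Lipschitz. For pairs of points within $C\varepsilon$ of a vertex this follows by compactness, and for the other new pairs by comparison with $w$.

**Step 5 (Thickening).** Let $\nu_\varepsilon$ be the unit normal of $w_\varepsilon$. For a small constant $\kappa>0$, set
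$$\varepsilon=h/\kappa,\qquad y_h=w_\varepsilon+x_3\nu_\varepsilon.$$
Then $\nabla y_h=(\nabla w_\varepsilon|\nu_\varepsilon)+O(\kappa)$ stays in a fixed compact set of matrices with positive determinant.

If $y_h(x)=y_h(\tilde x)$, the bi-Lipschitz bound gives $|x-\tilde x|\le C\kappa\varepsilon$. On the segment joining the two points, $\nabla y_h$ oscillates by at most $C\kappa$. For small $\kappa$ this forces $x=\tilde x$.

On the compact set above, $W\le C\,\mathrm{dist}^2(\cdot,SO(3))$. By (3.7),
$$\frac1h\int_{\Omega_h}W(\nabla y_h)\,dx\le C\varepsilon^2+C\sum_{\rm edges}\int_0^l(\varepsilon/d)^{4/3}f\,dx_1\le Ch^{5/3}.$$
Hence $\mathcal E_h(y_h)\to0$. The sequence is regular, because $\nabla y_h$ is bounded and is a rotation for $x'$ outside a set of vanishing area. ∎

For $\beta=2$, Proposition 3.8 and Lemma 3.9 already yield a recovery sequence. For $\beta<5/3$, we must still remove the error term in Proposition 3.8, which accounts for the area of the wrinkles. We first flatten the sheet, and then gather its excess area on a set with small image.

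**Lemma 3.10 (Flattening).** *Let $\beta<2$, let $y$ be short, and let $E$ have finite perimeter. There are smooth strictly short maps $u_k\to y$ and sets $E_k\to E$ in $L^1$ with*
$$\limsup_{k\to\infty}\mathcal C_0(u_k,E_k)\le\mathcal C_0(y,E).$$
*If $y\in\mathcal A_\beta$, each $u_k$ can be chosen to be a $C^1$-limit of smooth embeddings.*

*Proof.* Apply Lemma 3.6. In a ball $B(\xi,r)$ with box $L$, define
$$\Psi(\xi+z+t\nu)=\xi+z+\big(t-\chi(z)\psi(t)\big)\nu,$$
where $\chi$ and $\psi$ are smooth and chosen as follows.

- The function $\chi$ takes values in $[0,1]$, equals $1$ exactly for $|z|\le(1-3\eta)r$, and vanishes for $|z|\ge(1-2\eta)r$. Moreover, $|\nabla\chi|\le C/(\eta r)$.
- The function $\psi$ is odd, equals $t$ for $|t|\le\ell$, and vanishes for $|t|\ge\eta r$. Moreover, $|\psi|\le2\ell$, and $-C\eta\le\psi'<1$ for $|t|>\ell$.

Let $\Psi$ be the identity outside the balls. Then $\Psi$ is smooth and $\|\nabla\Psi\|\le1+C\eta$. It collapses each $\overline L_j$ onto $\overline D_j$, and it is a diffeomorphism between the complements of $\bigcup\overline L_j$ and $\bigcup\overline D_j$. For $0<s\le1$, the map $(1-s)\Psi+s\,\mathrm{id}$ is a diffeomorphism of $\mathbb R^3$.

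Let $v$ be a smooth strictly short map close to $y$, which is an embedding if $y\in\mathcal A_\beta$. Set $\Sigma'=\Psi(v(\overline S))$ and $X'=\Psi(\widetilde X)$. By Lemma 3.6, $\Sigma'$ contains all the discs $D_j$. The part of $\Sigma'$ outside their closures lies in the open set $\Psi(N\setminus\bigcup\overline L_j)$, which is disjoint from $X'$.

Slicing along axial lines shows that the two traces of $X'$ on $D_j$ are the outer traces of $\widetilde X$ on the lids of $L_j$. Since $\tau\le\sigma$, we get
$$\sigma P(X';\mathbb R^3\setminus\Sigma')+\tau\int_{\Sigma'}n_{X'}\,d\mathcal H^2\le(1+C\eta)^2\Big(\sigma\mathcal H^2(\partial^*\widetilde X\triangle\Gamma)+\tau\mathcal H^2(\Gamma)\Big).$$
Set $\lambda=(1+C\eta)^{-1}$. The map $u=\lambda\,\Psi\circ v$ is strictly short, and it is a $C^1$-limit of embeddings if $v$ is an embedding. We take $\lambda X'$ as the repelled fluid and let $\eta\to0$ and $v\to y$. The claim follows from (3.3). ∎

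**Lemma 3.11 (Concentration of the excess area).** *Let $u$ be smooth and strictly short. For every small $\varepsilon>0$ there is a smooth diffeomorphism $\Phi$ of $S$, equal to the identity near $\partial S$, such that $|\Phi-\mathrm{id}|\le\varepsilon$, the map $u\circ\Phi$ is strictly short, and*
$$\int_SJ(u\circ\Phi)\wedge\big(1-J(u\circ\Phi)\big)\,dx'\le C\varepsilon.$$

*Proof.* Assume $\|\nabla u\|\le1-2\varepsilon$. By Vitali's theorem, we cover $S\cap\{Ju>\varepsilon\}$, up to area $\varepsilon$, by finitely many disjoint closed squares contained in it. We require that each square has diameter less than $\varepsilon$, that $\nabla u$ oscillates on it by less than $\varepsilon^2/4$, and that its sides are parallel to the principal directions of $\nabla u$ at its centre. Outside the squares we set $\Phi=\mathrm{id}$.

Fix a square $Q$ and use coordinates along its sides. The singular values $\lambda_1,\lambda_2$ of $\nabla u$ at the centre lie in $(\varepsilon,1-2\varepsilon]$. Choose smooth $1$-periodic functions $\varphi_i$ with
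$$\varepsilon\le1+\varphi_i'\le(1-\varepsilon)/\lambda_i,$$
such that one of the two bounds is attained outside a fraction $\varepsilon$ of the period. Let $0\le\chi\le1$ be a smooth cut-off function supported in the interior of $Q$ and equal to $1$ outside a set of area $\varepsilon|Q|$. Set
$$\Phi(x')=x'+n^{-1}\chi(x')\big(\varphi_1(nx_1),\varphi_2(nx_2)\big).$$

Then $\nabla\Phi=\mathrm{diag}(1+\chi\varphi_i'(nx_i))+O(1/n)$. For large $n$, this matrix has positive definite symmetric part and norm at most $1/\varepsilon$. Hence $\Phi$ is a diffeomorphism of $Q$. The singular values of $\nabla(u\circ\Phi)$ are within $\varepsilon/2$ of the numbers $\lambda_i(1+\chi\varphi_i')\le1-\varepsilon$. Outside a set of area $C\varepsilon|Q|$, each of them is within $C\varepsilon$ of $0$ or of $1$, and so is their product. ∎

*Proof of Theorem 3.1.* Claim (i) follows from Propositions 3.2 and 3.5. In view of (i), it suffices to prove the upper bound in (ii) and (iii). We first suppose that $E$ is bounded and ignore the volume constraint.

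If $\beta=2$, then $Jy=1$, and $y$ is of class $C^1$ in $S$ by [22]. We apply Proposition 3.8 to the sequence given by Lemma 3.9.

If $\beta<5/3$, take $(u_k,E_k)$ from Lemma 3.10 and apply Lemma 3.11 to $u_k$. The maps $u_k\circ\Phi$ and $u_k$ have the same image, so
$$\mathcal C_0(u_k\circ\Phi,E_k)=\mathcal C_0(u_k,E_k).$$
If $y\in\mathcal A_\beta$, then $u_k\circ\Phi$ is strictly short and is a $C^1$-limit of smooth embeddings, so it belongs to $\mathcal A_\beta$. Lemma 3.9 and Proposition 3.8 provide a sequence converging to $(u_k\circ\Phi,E_k)$ whose energy has upper limit at most $\mathcal C_0(u_k,E_k)+C\varepsilon$. A diagonal argument as $\varepsilon\to0$ and $k\to\infty$ gives the upper bound.

If $E$ is unbounded, we approximate it by $E\cap B(0,R)$ along radii $R\to\infty$ for which $\mathcal H^2(E^{(1)}\cap\partial B(0,R))\to0$.

It remains to restore the volume. Fix points $\xi_1,\xi_0\notin\Sigma$ at which $E$ has density one and zero, respectively. We achieve $|E_h|=m$ by removing a ball centred at $\xi_1$ or by adding one centred at $\xi_0$. Its radius $\rho_h$ tends to zero, and the energy grows by at most $4\pi\sigma\rho_h^2$. ∎

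### 3.2. Convergence of almost minimizers

To prevent the sheet and the liquid from escaping to infinity, we add two continuous potentials $g_1,g_2\colon\mathbb R^3\to[0,\infty)$ that tend to $+\infty$ at infinity. We set
$$\mathcal G_h(y,E)=\mathcal F_h(y,E)+\int_Eg_1\,d\xi+\frac1h\int_{\Omega_h}g_2\circ y\,dx,$$
$$\mathcal G_0(y,E)=\mathcal F_0(y,E)+\int_Eg_1\,d\xi+\int_Sg_2\circ y\,dx'.$$

**Theorem 3.12 (Convergence of almost minimizers).** *Let $\beta\in(0,5/3)\cup\{2\}$, and let $(y_h,E_h)$ be states with $\mathcal G_h(y_h,E_h)-\inf\mathcal G_h\to0$. Along a subsequence, $y_h\to y$ and $E_h\to E$ in $L^1$, where $(y,E)$ minimizes $\mathcal G_0$ under the constraint $|E|=m$. Moreover, $\inf\mathcal G_h\to\min\mathcal G_0$.*

*Proof.* Theorem 3.1(ii) shows that $\limsup\inf\mathcal G_h$ is at most the value of $\mathcal G_0$ at any pair with a bounded drop of volume $m$. Truncating the drop and restoring its volume as above, we get $\limsup\inf\mathcal G_h\le\inf\mathcal G_0<\infty$.

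The oscillation of $y_h$ is bounded by the Morrey embedding, so the term with $g_2$ bounds its average. The term with $g_1$ prevents any loss of volume at infinity. We conclude by Theorem 3.1(i) and Fatou's lemma. ∎

## 4. Non-interpenetration

In this section the deformations are required to be $C^1$ embeddings of $\overline\Omega_h$. By Theorem 3.1, the Γ-limit of the restricted energies is still $\mathcal F_0$ at every pair with $y\in\mathcal A_\beta$.

### 4.1. The bending regime

For $\beta=2$, no assumption on the limit surface is needed to identify the contribution of capillarity. We use the growth condition of Ball [3]: $W$ is of class $C^1$ and
$$|F^\top DW(F)|\le C(1+W(F)).\tag{4.1}$$

**Theorem 4.1 (Additivity of the Γ-limit).** *Let $\beta=2$ and assume (4.1). Consider a sequence of thicknesses along which the energies $\mathcal E_h$, restricted to embeddings, Γ-converge to a functional $\overline{\mathcal E}$. Then the energies $\mathcal F_h$, restricted to embeddings, Γ-converge to $\overline{\mathcal E}+\mathcal C_0$, and the conclusion of Theorem 3.12 holds for this limit.*

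Every sequence of thicknesses has such a subsequence. Moreover, $\overline{\mathcal E}\ge\mathcal E_0$, with equality on $\mathcal A_2$.

*Proof.* The lower bound follows from Proposition 3.5. For the upper bound, let $y_h\to y$ be embeddings with $\mathcal E_h(y_h)\to\overline{\mathcal E}(y)<\infty$. In view of Proposition 3.8, it suffices to make this sequence regular without increasing the limit of the energy.

Let $Z'$ be a smooth planar vector field, uniformly transversal to $\partial S$ and pointing inward. For $0<t<h^{3/2}$, the map
$$\Phi_t(x)=\big(x'+tZ'(x'),(1-t)x_3\big)$$
embeds $\overline\Omega_h$ into $\Omega_h$, and $|\nabla\Phi_t-I|\le Ct$.

By (4.1) and the assumptions on $W$, we have $|F^\top DW(F)|\le C(\sqrt{W(F)}+W(F))$. Gronwall's lemma then gives, for $G$ close to $I$,
$$\sqrt{W(FG)}\le\sqrt{W(F)}+C|G-I|\big(1+\sqrt{W(F)}\big).$$
Since $t=o(h)$, it follows that $\mathcal E_h(y_h\circ\Phi_t)\le\mathcal E_h(y_h)+o(1)$, uniformly in $t$.

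The map $(t,x)\mapsto\Phi_t(x)$ has Jacobian comparable to $h$ on the horizontal faces and to $1$ on the lateral face. Hence
$$h^{-3/2}\int_0^{h^{3/2}}\!\!\int_{\partial\Omega_h}\mathrm{dist}^2\big(\nabla y_h\circ\Phi_t,SO(3)\big)\,d\mathcal H^2\,dt\le Ch^{-5/2}\int_{\Omega_h}W(\nabla y_h)\,dx\le Ch^{1/2}.$$
Choose $t=t_h$ for which the inner integral is at most $Ch^{1/2}$. Then $(y_h\circ\Phi_{t_h})$ is a regular sequence of embeddings converging to $y$. The rest of the argument is as in Theorems 3.1 and 3.12. ∎

### 4.2. Complete wrapping

For $\beta<5/3$ and large sheets, the residual tension $\tau$ selects the shape of the drop.

**Theorem 4.2 (Wrapping into a ball).** *Let $0<\beta<5/3$ and $0<\tau<\sigma$. Write $m=\frac43\pi R^3$, and suppose that $S$ contains an open disc of radius $\pi R$. Then, with or without the restriction to embeddings,*
$$\lim_{h\to0}\inf\mathcal F_h=2\sigma_*|S|+4\pi\tau R^2.$$
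*If $\mathcal F_h(y_h,E_h)-\inf\mathcal F_h\to0$, then, up to translations and subsequences, $E_h\to B(0,R)$ in $L^1$ and $y_h\to y$ with $\partial B(0,R)\subset y(\overline S)$.*

*Proof.* Assume that the disc is centred at the origin. Let $\exp$ be the exponential map of the sphere $\partial B(0,R)$ at one of its points. Choose smooth odd functions $\rho_k$ with $0<\rho_k'<1$ and $\rho_k<\pi R$ that converge locally uniformly to $s\wedge\pi R$ for $s\ge0$. The maps
$$x'\mapsto\exp\big(\rho_k(|x'|)\,x'/|x'|\big)$$
are strictly short embeddings, and their uniform limit has image $\partial B(0,R)$. Theorem 3.1(iii) gives the upper bound for $\inf\mathcal F_h$.

Now let $(y_h,E_h)$ be almost minimizers. Let $Y_h$ be the one of $X_h$ and $\mathbb R^3\setminus X_h$ that has finite volume. Then $Y_h=E_h$ or $Y_h=E_h\cup K_h$, and $|K_h|\to0$. By Lemma 3.3,
$$\mathcal F_h(y_h,E_h)\ge2\sigma_*|S|+\tau P(Y_h)+(\sigma-\tau)P(Y_h;\mathbb R^3\setminus K_h)-o(1).$$
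The isoperimetric inequality gives the lower bound for $\inf\mathcal F_h$. It also yields $P(Y_h)\to4\pi R^2$ and $P(Y_h;\mathbb R^3\setminus K_h)\to0$.

By the stability of the isoperimetric inequality [15], $Y_h\to B(0,R)$ in $L^1$ after translations. The sets $K_h$ have bounded diameter. They cannot escape to infinity, since otherwise $P(Y_h;\mathbb R^3\setminus K_h)$ would not tend to zero. Proposition 3.2 therefore applies and gives $P(B(0,R);\mathbb R^3\setminus\Sigma)=0$. As $\Sigma$ is closed, it contains $\partial B(0,R)$. ∎

## References

1. G. Alberti, A. DeSimone, *Wetting of rough surfaces: a homogenization approach*, Proc. R. Soc. A **461** (2005), 79–97.
2. L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.
3. J. M. Ball, *Some open problems in elasticity*, in *Geometry, Mechanics, and Dynamics*, Springer, 2002, 3–59.
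4. B. Benešová, D. Campbell, S. Hencl, M. Kružík, *Non-interpenetration of rods derived by Γ-limits*, arXiv:2402.05601.
5. J. Bico, É. Reyssat, B. Roman, *Elastocapillarity: when surface tension deforms elastic solids*, Annu. Rev. Fluid Mech. **50** (2018), 629–659.
6. A. Braides, A. Chambolle, M. Solci, *A relaxation result for energies defined on pairs set-function and applications*, ESAIM Control Optim. Calc. Var. **13** (2007), 717–734.
7. M. Bresciani, *Linearized von Kármán theory for incompressible magnetoelastic plates*, Math. Models Methods Appl. Sci. **31** (2021), 1987–2037.
8. M. Bresciani, M. Kružík, *A reduced model for plates arising as low-energy Γ-limit in nonlinear magnetoelasticity*, arXiv preprint, September 2021.
9. N. D. Brubaker, J. Lega, *Capillary-induced deformations of a thin elastic sheet*, Phil. Trans. R. Soc. A **374** (2016), 20150169.
10. Yu. D. Burago, V. A. Zalgaller, *Isometric piecewise linear immersions of two-dimensional manifolds with polyhedral metrics into $\mathbb R^3$*, St. Petersburg Math. J. **7** (1996), 369–385.
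11. S. Conti, F. Maggi, *Confining thin elastic sheets and folding paper*, Arch. Ration. Mech. Anal. **187** (2008), 1–48.
12. S. Conti, B. Schweizer, *Rigidity and Gamma convergence for solid-solid phase transitions with SO(2) invariance*, Comm. Pure Appl. Math. **59** (2006), 830–868.
13. I. Fonseca, W. Gangbo, *Degree Theory in Analysis and Applications*, Oxford University Press, 1995.
14. G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. **55** (2002), 1461–1506.
15. N. Fusco, F. Maggi, A. Pratelli, *The sharp quantitative isoperimetric inequality*, Ann. of Math. **168** (2008), 941–980.
16. T. H. Giang, F. Riva, *Von Kármán theories for thin elastic shells subject to pressure*, arXiv:2610.06048.
17. D. Grandi, M. Kružík, E. Mainini, U. Stefanelli, *A phase-field approach to Eulerian interfacial energies*, Arch. Ration. Mech. Anal. **234** (2019), 351–373.
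18. M. Gromov, *Partial Differential Relations*, Springer, 1986.
19. P. Hornung, *Approximation of flat $W^{2,2}$ isometric immersions by smooth ones*, Arch. Ration. Mech. Anal. **199** (2011), 1015–1067.
20. D. King, F. Maggi, S. Stuvard, *Plateau's problem as a singular limit of capillarity problems*, Comm. Pure Appl. Math. **75** (2022).
21. M. Marcus, V. J. Mizel, *Transformations by functions in Sobolev spaces and lower semicontinuity for parametric variational problems*, Bull. Amer. Math. Soc. **79** (1973), 790–795.
22. S. Müller, M. R. Pakzad, *Regularity properties of isometric immersions*, Math. Z. **251** (2005), 313–331.
23. S. Neukirch, A. Antkowiak, J.-J. Marigo, *The bending of an elastic beam by a liquid drop: a variational approach*, Proc. R. Soc. A **469** (2013), 20130066.
24. H. Olbermann, E. Runa, *Interpenetration of matter in plate theories obtained as Γ-limits*, ESAIM Control Optim. Calc. Var. **23** (2017), 119–136.
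25. J. D. Paulsen, *Wrapping liquids, solids, and gases in thin sheets*, Annu. Rev. Condens. Matter Phys. **10** (2019), 431–450.
26. J. D. Paulsen, V. Démery, C. D. Santangelo, T. P. Russell, B. Davidovitch, N. Menon, *Optimal wrapping of liquid droplets with ultrathin sheets*, Nature Materials **14** (2015), 1206–1209.
27. C. Py, P. Reverdy, L. Doppler, J. Bico, B. Roman, C. N. Baroud, *Capillary origami: spontaneous wrapping of a droplet with an elastic sheet*, Phys. Rev. Lett. **98** (2007), 156103.
28. M. Šilhavý, *Equilibrium of phases with interfacial energy: a variational approach*, J. Elast. **105** (2011), 271–303.
29. I. Tobasco, *Curvature-driven wrinkling of thin elastic shells*, Arch. Ration. Mech. Anal. **239** (2021), 1211–1325.
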